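\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ph}{\widehat{\mathcal{P}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tr}{\operatorname{Tr}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Ass.}

\title{Kernel Estimation of the Poincaré Constant:\\ the Exact Range of Consistency and Root-$n$ Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Poincaré constant of a measure can be estimated from $n$ samples by a kernel Rayleigh quotient with a regularization parameter $\lambda_n$. This estimator is known to be consistent when $\lambda_n\to0$ and $\lambda_n\sqrt n\to\infty$, provided that a certain operator is compact. We remove the compactness hypothesis and find the exact range of $\lambda_n$. For the Gaussian kernel and other usual kernels on $\R^d$, $d\ge2$, the estimator is consistent for every probability measure if and only if $\lambda_n\to0$ and $n\lambda_n/\log\log n\to\infty$. For arbitrary bounded $C^2$ kernels, $\log\log n$ must be replaced by $\log n$. We also find the exact range for the usual kernels on the line. Finally, under the source condition for which the known rate is $n^{-1/4}$, we obtain the rate $n^{-1/2}$ and an efficient central limit theorem.
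\end{abstract}

\section{Introduction}

The time that Langevin dynamics needs to sample a measure $\mu$ is governed by one number, the Poincaré constant $\Pc_\mu$ \cite{BGL}. It is large for multimodal measures and is rarely known explicitly. Pillaud-Vivien, Bach, Lelièvre, Rudi and Stoltz \cite{PV} proposed to estimate it from independent samples, by maximizing a regularized Rayleigh quotient over a reproducing kernel Hilbert space (RKHS). Their main theorem gives almost sure consistency when $\lambda_n\to0$ and $\lambda_n\sqrt n\to\infty$. It assumes a compactness property which is stronger than the Poincaré inequality and fails, for instance, for the exponential measure. Their experiments use $\lambda_n$ of order $1/n$, far outside this range.

Later work has concentrated on operators with discrete spectrum. Pillaud-Vivien and Bach \cite{KDM} proved convergence in operator norm in the same range of $\lambda_n$, with the rate $n^{-1/4}$ when the leading eigenfunctions lie in the RKHS. Cabannes and Bach \cite{CB} obtained the rate $n^{-d/(2d+2)}$ for a Galerkin method, when the support is compact and the eigenfunctions are polynomials. Kostic et al.\ \cite{Kos} gave dimension-free spectral bounds for a reduced-rank estimator of a compact resolvent. Chaubet and Divol \cite{CD} treated $s$-smooth densities bounded from below on a known compact manifold. They found the minimax rate $n^{-4s/(4s+d)}+n^{-1/2}$ for eigenvalues, and a debiased plug-in estimator which is efficient for $s>d/4$. To our knowledge, no necessary and sufficient condition on $\lambda_n$ has been given, and no central limit theorem is available for the estimator of \cite{PV}.

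Section~\ref{sec:PI} collects the facts on Poincaré inequalities that we need. The results are stated in Section~\ref{sec:est} and proved in the Appendix.

\paragraph{Contributions.}
\begin{itemize}
\item We prove consistency without compactness, and even without a Poincaré inequality, when $\lambda_n\to0$ and $n\lambda_n/\log n\to\infty$. Under the remaining assumptions of \cite{PV}, this range is exact for $d\ge2$ (Theorem~\ref{thm:general}).
\item For the usual kernels, and in every dimension, we characterize the sequences $(\lambda_n)$ that give consistency for all measures, both in probability and almost surely (Theorem~\ref{thm:exact}).
\item Under a spectral gap and a source condition, we obtain the rate $n^{-1/2}$ with the optimal asymptotic variance (Theorem~\ref{thm:rate} and Corollary~\ref{cor}).
\end{itemize}

\section{Poincaré Inequalities}\label{sec:PI}

\subsection{Definition}

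Let $\mu$ be a Borel probability measure on $\R^d$, and let $C_b^1$ be the space of bounded $C^1$ functions with bounded gradient. We write $\mu f=\int f\,d\mu$, $\bar f=f-\mu f$, and
\[
\V(f)=\mu(\bar f^2),\qquad \D(f)=\mu(|\nabla f|^2).
\]
The Poincaré constant $\Pc=\Pc_\mu$ is the infimum of the numbers $Q\ge0$ such that $\V\le Q\,\D$ on $C_b^1$. It equals $+\infty$ if there is no such number. Throughout, $c$ and $C$ are positive constants that may change from line to line.

\subsection{A consequence: exponential tails}

Suppose $\Pc<\infty$. Take a function of $x_j$ which goes from $0$ to $1$ on $[t,t+h]$ with slope at most $2/h$. The Poincaré inequality gives
\begin{equation}\label{eq:neck}
\mu(x_j\le t)\,\mu(x_j\ge t+h)\le 4\Pc h^{-2}\,\mu(t<x_j<t+h).
\end{equation}
Iterating from a median with $h^2=16\Pc+1$ yields the classical estimate \cite{GM}
\begin{equation}\label{eq:tail}
\mu(|x-x_0|>R)\le Ce^{-cR},
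\end{equation}
where $x_0$ is a vector of medians and $c,C$ depend only on $\Pc$ and $d$.

\subsection{Examples}

The Gaussian law $N(0,\sigma^2I)$ has constant $\sigma^2$. The measure $\nu_\sigma$ with density $(2\sigma)^{-d}e^{-|x|_1/\sigma}$ has constant $4\sigma^2$ \cite[Chapter 4]{BGL}. Its image under an $L$-Lipschitz map therefore has constant at most $4\sigma^2L^2$.

\section{Statistical Estimation of the Poincaré Constant}\label{sec:est}

\subsection{The estimator in a reproducing kernel Hilbert space}

Let $\h$ be the RKHS of a kernel $K$ on $\R^d$, with norm $\|\cdot\|$, and put $K_x=K(x,\cdot)$. The first three assumptions are those of \cite{PV}.

\begin{ass}\label{a1}
Every $f\in C_b^1$ is a limit of elements of $\h$ for the norm $(\mu(f^2)+\D(f))^{1/2}$.
\end{ass}
\begin{ass}\label{a2}
$K\in C^2(\R^d\times\R^d)$.
\end{ass}
\begin{ass}\label{a3}
For all $x$, $\|K_x\|^2\le\mathcal K$ and $\sum_j\|\partial_jK_x\|^2\le\mathcal K_d$.
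\end{ass}

Under Ass.~\ref{a2}--\ref{a3}, the space $\h$ is separable, $\h\subset C_b^1$, and $\partial_jf(x)=\langle f,\partial_jK_x\rangle$ \cite[Section 4.3]{SC}. In particular, if $\h$ is dense in the weighted Sobolev space $H^1(\mu)$, as assumed in \cite{PV}, then Ass.~\ref{a1} holds and the two definitions of $\Pc$ agree.

Let $x_1,x_2,\dots$ be independent with law $\mu$, and let $\mu_n$ be the empirical measure of the first $n$ points. Denote by $\widehat\V,\widehat\D$ the forms $\V,\D$ of $\mu_n$. Put $\D_\lambda(f)=\D(f)+\lambda\|f\|^2$ and $\widehat\D_\lambda(f)=\widehat\D(f)+\lambda\|f\|^2$. The estimator of \cite{PV} is
\[
\Ph^{n,\lambda}=\sup_{f\in\h\setminus\{0\}}\frac{\widehat\V(f)}{\widehat\D_\lambda(f)},\qquad \Ph_n=\Ph^{n,\lambda_n}\quad(\lambda_n>0).
\]
With $m=\int K_x\,d\mu$, the forms $\V$ and $\D$ are represented on $\h$ by the trace-class operators
\[
\mathsf C=\int (K_x-m)\otimes(K_x-m)\,d\mu,\qquad \Delta=\int\sum_j\partial_jK_x\otimes\partial_jK_x\,d\mu .
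\]
We write $\Delta_\lambda=\Delta+\lambda I$. The compactness hypothesis of \cite{PV} concerns $\Delta^{-1/2}\mathsf C\Delta^{-1/2}$.

Our second theorem uses two further properties, which involve the kernel only.

\begin{ass}\label{a4}
For some $\alpha\in(0,1]$, $\|\partial_jK_x-\partial_jK_y\|\le C|x-y|^\alpha$ for all $x,y,j$.
\end{ass}
\begin{ass}\label{a5}
$K(x,y)=\int e^{i\xi\cdot(x-y)}S(\xi)\,d\xi$ with $S(\xi)\ge ce^{-C|\xi|^2}$.
\end{ass}

A kernel as in Ass.~\ref{a5} satisfies Ass.~\ref{a2}--\ref{a4} as soon as $\int(1+|\xi|)^{2+2\alpha}S<\infty$. This covers Gaussian kernels, inverse multiquadrics, and Matérn kernels of smoothness greater than $1$. For these kernels Ass.~\ref{a1} holds for every $\mu$ (Lemma~\ref{lem:dense}).

\subsection{Statistical consistency of the estimator}

Limits are taken in $[0,\infty]$.

\begin{thm}[General kernels]\label{thm:general}
Assume Ass.~\ref{a1}--\ref{a3}. If $\lambda_n\to0$ and $n\lambda_n/\log n\to\infty$, then $\Ph_n\to\Pc_\mu$ almost surely.

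Conversely, let $d\ge2$ and let $(\lambda_n)$ violate one of these two conditions. Then there are $K$ and $\mu$ satisfying Ass.~\ref{a1}--\ref{a3} for which $\Ph_n$ does not converge to $\Pc_\mu$ in probability.
\end{thm}

The converse uses a rough kernel. For a fixed usual kernel the range is larger. Call $(\lambda_n)$ \emph{weakly admissible} if $\Ph_n\to\Pc_\mu$ in probability for every probability measure $\mu$ on $\R^d$. Call it \emph{strongly admissible} if the convergence is almost sure for every $\mu$. Put
\[
u_k=\min\{n\lambda_n:\ 2^k\le n<2^{k+1}\}.
\]

\begin{thm}[Exact range for the usual kernels]\label{thm:exact}
Let $K$ satisfy Ass.~\ref{a2}--\ref{a5}.
\begin{enumerate}
\item[(i)] For $d\ge2$, weak and strong admissibility are both equivalent to
\[
\lambda_n\to0\quad\text{and}\quad \frac{n\lambda_n}{\log\log n}\to\infty .
\]
\item[(ii)] For $d=1$, weak admissibility is equivalent to $\lambda_n\to0$ and $n\lambda_n\to\infty$.
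\item[(iii)] For $d=1$, strong admissibility is equivalent to $\lambda_n\to0$ and $\sum_ke^{-cu_k}<\infty$ for every $c>0$.
\end{enumerate}
The conditions remain sufficient without Ass.~\ref{a5}, for every $\mu$ satisfying Ass.~\ref{a1}.
\end{thm}

All our counterexamples have a density and a finite Poincaré constant. The condition in (i) implies the one in (iii), and the two are equivalent when $n\lambda_n$ is nondecreasing. The choice $\lambda_n=C/n$ made in the experiments of \cite{PV} is thus never admissible, but it misses the range only by an iterated logarithm. A particular measure may of course tolerate smaller parameters.

As in \cite{PV}, sufficiency is proved by treating the statistical error and the bias separately. We measure the former in relative terms, by
\[
\varepsilon_{n,\lambda}=\sup_{f\in\h\setminus\{0\}}\frac{|(\mu_n-\mu)(\bar f^2)|+|(\mu_n-\mu)(|\nabla f|^2)|}{\D_\lambda(f)} .
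\]
Since $\widehat\V(f)\le\mu_n(\bar f^2)$, we have
\begin{equation}\label{eq:upper}
\Ph^{n,\lambda}\le\frac{\Pc+\varepsilon_{n,\lambda}}{1-\varepsilon_{n,\lambda}}\qquad\text{whenever }\varepsilon_{n,\lambda}<1 .
\end{equation}

\begin{prop}[Statistical error]\label{prop:stat}
Assume Ass.~\ref{a2}--\ref{a3} and $\Pc<\infty$. For $n\ge1$, $\lambda\in(0,1/2]$ and $\epsilon\in(0,1]$,
\[
\P\Big(\max_{n\le k\le2n}\varepsilon_{k,\lambda}>\epsilon\Big)\le C\,D(\lambda)\,e^{-c\epsilon^2n\lambda},
\]
with $D(\lambda)=1/\lambda$. Under Ass.~\ref{a4}, one may take $D(\lambda)=\log^d(1/\lambda)$ for $d\ge2$, and $D(\lambda)=1$ for $d=1$. The constants depend only on $\Pc$, $d$ and $K$.
\end{prop}

The case $D=1/\lambda$ is a maximal form of a standard estimate \cite{RR}, which \cite{PV} applies to $\Delta$. The new point is the smaller prefactor. A point can have large leverage only where $\mu$ has little mass, a relation studied in \cite{PBV}. The Poincaré inequality itself then shows that such points are rare.

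\begin{prop}[Bias]\label{prop:bias}
Assume Ass.~\ref{a1}--\ref{a3}. Then $\sup_{f\ne0}\V(f)/\D_\lambda(f)$ increases to $\Pc\in[0,\infty]$ as $\lambda\downarrow0$. Moreover, $\liminf_n\Ph_n\ge\Pc$ almost surely whenever $\lambda_n\to0$.
\end{prop}

\subsection{Rates of convergence}

Suppose $0<\Pc<\infty$, and let $\mathcal W$ be the Hilbert space obtained by completing $C_b^1$ for the seminorm $\D^{1/2}$. By the Poincaré inequality, each $u\in\mathcal W$ has a well-defined pair
\[
\Phi_u=(\bar u,\nabla u)\in L^2(\mu;\R^{1+d}).
\]
Let $E=\{u\in\mathcal W:\V(u)=\Pc\D(u)\}$ be the space of extremal functions.

\begin{ass}\label{a6}
(Gap.) We have $1\le\dim E<\infty$, and $\V\le(1-\tau)\Pc\D$ on $E^\perp$ for some $\tau\in(0,1]$.

\noindent(Source condition.) For some $\theta\in(0,1]$ and each $u\in E$, $\inf_{f\in\h}\{\D(f-u)+\lambda\|f\|^2\}=O(\lambda^\theta)$ as $\lambda\to0$.
\end{ass}

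The gap condition follows from the compactness hypothesis of \cite{PV}. The source condition holds with $\theta=1$ when the extremal functions lie in $\h$, as assumed in \cite{KDM}.

Let $\N(\lambda)=\tr((\mathsf C+\Delta)\Delta_\lambda^{-1})$. Since $\mathsf C+\Delta$ is trace-class and vanishes on $\ker\Delta$, we have $\lambda\N(\lambda)\to0$ as $\lambda\to0$. Fix an orthonormal basis $(u_a)$ of $E$ and put
\[
\psi_{ab}=\bar u_a\bar u_b-\Pc\,\nabla u_a\cdot\nabla u_b .
\]

\begin{thm}[Rates and limit law]\label{thm:rate}
Assume Ass.~\ref{a1}--\ref{a3} and \ref{a6}. Let $\lambda_n\to0$ and $n\lambda_n/\log n\to\infty$. Then
\[
\Ph_n-\Pc=O_\P(n^{-1/2}+r_n),\qquad r_n=\lambda_n^\theta+\frac{(\lambda_n\N(\lambda_n))^\theta}{n\lambda_n},
\]
except that $n^{-1/2}$ is replaced by $n^{-1/2}\log^2n$ when $\theta=1/2$.

If $\theta>1/2$ and $r_n=o(n^{-1/2})$, then $\sqrt n(\Ph_n-\Pc)$ converges in law to the largest eigenvalue of a centered Gaussian matrix with the covariance of $(\psi_{ab}(x_1))_{a,b}$. If moreover $\dim E=1$, then
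\[
\Ph_n-\Pc=\mu_n\psi_{11}+o_\P(n^{-1/2}),
\]
and $\psi_{11}$ is the efficient influence function of $\mu\mapsto\Pc_\mu$ in the nonparametric model.
\end{thm}

\begin{cor}\label{cor}
Assume Ass.~\ref{a1}--\ref{a3} and \ref{a6}.
\begin{enumerate}
\item[(i)] If $\theta=1$, the choice $\lambda_n=n^{-1/2}$ gives $\Ph_n-\Pc=O_\P(n^{-1/2})$, for any kernel and any dimension. The limit law holds for $\lambda_n=t_nn^{-1/2}$ if $t_n\to0$ slowly enough.
\item[(ii)] For a Gaussian kernel, the single choice $\lambda_n=\log^2n/n$ gives $r_n=O((\log^{2d}n/n)^\theta)$ for every $\theta$. The limit law then holds whenever $\theta>1/2$.
\end{enumerate}
\end{cor}

For example, take $\mu=N(0,\sigma^2)$ on $\R$ and the choices in (ii). Then
\begin{equation}\label{eq:gauss}
\sqrt n\,(\Ph_n-\sigma^2)\ \Longrightarrow\ N(0,2\sigma^4).
\end{equation}
The variance $2\sigma^4$ is the Cramér--Rao bound in the model $\{N(0,\sigma^2):\sigma>0\}$. So neither the rate nor the variance can be improved locally uniformly, even if the data are known to be Gaussian.

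\section{Conclusion and Perspectives}

For the usual kernels, consistency of the estimator requires no hypothesis on the measure, and we have identified exactly the sequences $(\lambda_n)$ that guarantee it. Two questions are not settled here. The first is the exact range on the line for kernels that violate Ass.~\ref{a4}, where Theorem~\ref{thm:general} gives only a sufficient condition. The second is whether the bound of Theorem~\ref{thm:rate} is minimax optimal in the regimes where it is slower than $n^{-1/2}$.

\appendix
\section*{Appendix}

Section~\ref{app:suff} proves the two propositions and the sufficiency statements. Section~\ref{app:nec} constructs the counterexamples, and Section~\ref{app:rate} proves Theorem~\ref{thm:rate}. The auxiliary results are in Section~\ref{app:tech}, and the Gaussian calculations in Section~\ref{app:gauss}.

\section{Proofs of Propositions \ref{prop:stat} and \ref{prop:bias}, and sufficiency}\label{app:suff}

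\subsection{Leverage}

Assume $\Pc<\infty$ and put $\kappa=4\mathcal K+\mathcal K_d$. Define
\[
\Xi_0(x)=\Delta_\lambda^{-1/2}\big[(K_x-m)\otimes(K_x-m)\big]\Delta_\lambda^{-1/2},\qquad
\Xi_1(x)=\Delta_\lambda^{-1/2}\Big[\sum_j\partial_jK_x\otimes\partial_jK_x\Big]\Delta_\lambda^{-1/2},
\]
and $\Xi=\Xi_0+\Xi_1$. Then $\tr\Xi(x)\le\kappa/\lambda$, $\mu\Xi\preceq(1+\Pc)I$ and $\mu(\tr\Xi)=\N(\lambda)$. The \emph{leverage} of $x$ is
\[
\ell(x)=\lambda\|\Xi(x)\|=\lambda\sup_{f\ne0}\frac{|\Phi_f(x)|^2}{\D_\lambda(f)}\le\kappa .
\]

\begin{lemma}\label{lem:lev}
Assume Ass.~\ref{a2}--\ref{a4}. There is $a>0$ such that, for $\lambda\le1/2$ and $\eta\in(0,\kappa]$,
\[
\mu(\ell>\eta)\le C\lambda\eta^{-a}D(\lambda),
\]
where $D(\lambda)=\log^d(1/\lambda)$ for $d\ge2$ and $D(\lambda)=1$ for $d=1$.
\end{lemma}

\begin{proof}
For $|x-y|\le1$ we have $|\Phi_f(x)-\Phi_f(y)|\le C|x-y|^\alpha\|f\|$. Partition $\R^d$ into cubes of side $h=c\eta^{1/(2\alpha)}$, with $c$ so small that the cubes have diameter at most $1$ and
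\[
|\Phi_f(x)|^2\le2|\Phi_f(y)|^2+\eta\|f\|^2
\]
whenever $x,y$ lie in the same cube $Q$. Averaging over $y\in Q$ with respect to $\mu$ gives
\[
|\Phi_f(x)|^2\le\frac{2(1+\Pc)}{\mu(Q)}\D(f)+\eta\|f\|^2 .
\]
Call $Q$ \emph{light} if $\mu(Q)<s:=2(1+\Pc)\lambda/\eta$. On the other cubes $\ell\le\eta$, so it suffices to bound the total mass of the light cubes.

By \eqref{eq:tail}, the mass outside a ball of radius $R=C\log(1/\lambda)$ is at most $\lambda$. At most $C(R/h)^d$ cubes meet this ball. The light cubes thus have mass at most $\lambda+Cs(R/h)^d$, which proves the claim for $d\ge2$.

Let $d=1$. We may assume $s\le1/2$. One side of a light interval has mass at least $1/4$, so by \eqref{eq:neck} the other side has mass at most $16\Pc s/h^2$. Every light interval therefore lies in a half-line of mass at most $s'=s(1+16\Pc/h^2)$. The union of all such half-lines has mass at most $2s'$.
\end{proof}

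\subsection{Proof of Proposition \ref{prop:stat}}

We have $\varepsilon_{k,\lambda}\le\|(\mu_k-\mu)\Xi_0\|+\|(\mu_k-\mu)\Xi_1\|$. Let $U$ be $\Xi_0$ or $\Xi_1$, and let $B\subset\{\ell\le\eta\}$ be a Borel set. The operators $X_i=(U1_B)(x_i)-\mu(U1_B)$ satisfy
\[
\|X_i\|\le\frac\eta\lambda,\qquad \sum_{i\le2n}\E X_i^2\preceq V:=\frac{2n\eta}\lambda\,\mu(U1_B).
\]
Moreover $\|V\|\le v:=2n(1+\Pc)\eta/\lambda$ and $\tr V/v\le\kappa\mu(B)/\lambda$. Lemma~\ref{lem:bern} with $t=n\epsilon/3$ gives
\begin{equation}\label{eq:layer}
\P\Big(\max_{n\le k\le2n}\|(\mu_k-\mu)(U1_B)\|>\epsilon\Big)\le C\Big(1+\frac{\mu(B)}\lambda\Big)e^{-c\epsilon^2n\lambda/\eta}.
\end{equation}
Taking $B=\R^d$ and $\eta=\kappa$ proves the proposition with $D=1/\lambda$.

Now assume Ass.~\ref{a4}. For $j\ge0$, apply \eqref{eq:layer} with
\[
B_j=\{\kappa4^{-j-1}<\ell\le\kappa4^{-j}\},\qquad \eta_j=\kappa4^{-j},\qquad \epsilon_j=\epsilon\,2^{-j/2}/8 .
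\]
We have $U=\sum_jU1_{B_j}$ and $\sum_j\epsilon_j\le\epsilon/2$. By Lemma~\ref{lem:lev}, the probability to be bounded is at most
\[
CD(\lambda)\sum_{j\ge0}4^{aj}\exp(-c\,2^j\epsilon^2n\lambda).
\]
If $c\epsilon^2n\lambda\ge1$, the series is at most a constant times its first term. Otherwise the proposition holds trivially after increasing $C$. \qed

\subsection{Proof of Proposition \ref{prop:bias}}

Let $Q<\Pc$. By Ass.~\ref{a1}, some $f\in\h$ satisfies $\V(f)>Q\D(f)$. Then $\V(f)>Q\D_\lambda(f)$ for small $\lambda$, which proves the first claim. By the law of large numbers, almost surely $\widehat\V(f)>Q\widehat\D_{\lambda_n}(f)$ for all large $n$. Letting $Q$ increase to $\Pc$ along a sequence proves the second claim. \qed

\subsection{Sufficiency in Theorems \ref{thm:general} and \ref{thm:exact}}

By Proposition~\ref{prop:bias}, we only need an upper bound on $\Ph_n$, and we may assume $\Pc<\infty$. For Theorem~\ref{thm:exact}(ii), it follows at once from Proposition~\ref{prop:stat} and \eqref{eq:upper}.

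In the other cases, put $\lambda=u_k2^{-k-1}$. For large $k$ we have $2^{-k-1}\le\lambda\le1/2$, and $\lambda\le\lambda_n$ for $2^k\le n<2^{k+1}$. Since $\varepsilon_{n,\lambda}$ is nonincreasing in $\lambda$,
\[
\P\Big(\max_{2^k\le n<2^{k+1}}\varepsilon_{n,\lambda_n}>\epsilon\Big)\le CD_k\,e^{-c\epsilon^2u_k}.
\]
Here $D_k=2^k$ in Theorem~\ref{thm:general}, $D_k=k^d$ in Theorem~\ref{thm:exact}(i), and $D_k=1$ in Theorem~\ref{thm:exact}(iii). The respective hypotheses give $u_k/k\to\infty$, $u_k/\log k\to\infty$, and the series condition. In each case the bound is summable for every $\epsilon>0$. The Borel--Cantelli lemma and \eqref{eq:upper} conclude the proof. \qed

\section{Necessity of the conditions}\label{app:nec}

We always have $\Ph_n\le\mathcal K/\lambda_n$. If $\lambda_n\not\to0$, consistency therefore fails for a Gaussian measure of large variance. From now on, $\lambda_n\to0$.

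For Theorem~\ref{thm:exact}, we first normalize the scale. Replacing $K$ by $K(s\,\cdot,s\,\cdot)$, and $\mu$ by the law of $x_1/s$, only multiplies $\lambda_n$, $\Ph_n$ and $\Pc$ by constants. By Lemma~\ref{lem:dense}, we may thus assume that $p(x)e^{-|x|^2}\in\h$ for every polynomial $p$.

\subsection{Clusters of samples}

\begin{lemma}\label{lem:cluster}
Let $B_1,\dots,B_N$ be disjoint sets of the same measure $p$, with $Np\le1/2$. Let $\Gamma,L\ge1$, and let $f_1,\dots,f_N\in\h$. Writing $g_j=f_j^2+|\nabla f_j|^2$, suppose that for every $j$
\[
f_j\ge1\text{ on }B_j,\qquad\|f_j\|^2\le\Gamma,\qquad\sum_i\sup_{B_i}g_j\le\Gamma,\qquad\mu g_j\le Lp .
\]
Suppose that $q=Lnp$ is an integer with $1\le q\le n$. Then
\[
\P\Big(\Ph^{n,\lambda}\ge\frac{q}{40\Gamma(q+n\lambda)}\Big)\ge\frac14\min\{1,N(e^2L)^{-q}\}-40\Gamma Np .
\]
\end{lemma}

\begin{proof}
Let $B_J$ be the first of the sets containing the largest number of samples, and let $q_*$ be this number. Each set contains exactly $q$ samples with probability
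\[
\tbinom nqp^q(1-p)^{n-q}\ge(np/q)^qe^{-2np}\ge(e^2L)^{-q}.
\]
By Lemma~\ref{lem:na}, $\P(q_*\ge q)\ge\frac12\min\{1,N(e^2L)^{-q}\}$.

Condition on which set, if any, contains each sample. The sum of $g_J$ over the samples outside $\bigcup_iB_i$ has conditional mean at most $2nLp=2q$. It is thus at most $4q$ with conditional probability at least $1/2$. If this happens and $q_*\ge q$, then
\[
\sum_{i\le n}g_J(x_i)\le\Gamma q_*+4q\le5\Gamma q_* .
\]
In that case at most $20\Gamma q_*$ samples have $|f_J|>1/2$. By Markov's inequality, $20\Gamma q_*\le n/2$ outside an event of probability at most $40\Gamma Np$. We then have $q_*$ samples with $f_J\ge1$ and at least $n/2$ samples with $f_J\le1/2$. Hence
\[
\widehat\V(f_J)=\frac1{n^2}\sum_{i<i'}(f_J(x_i)-f_J(x_{i'}))^2\ge\frac{q_*}{8n},\qquad
\widehat\D_\lambda(f_J)\le\frac{5\Gamma(q_*+n\lambda)}n . \qedhere
\]
\end{proof}

\subsection{Proof of necessity in Theorem \ref{thm:exact}(i)}

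Suppose $n\lambda_n\le A\log\log n$ for infinitely many $n$. We construct a measure with Poincaré constant $O(\sigma^2)$ whose tail offers about $\log n$ sites for a cluster. One of these clusters will push the estimator up to order $\sigma$. Constants $c,C$ do not depend on $\sigma\in(0,1]$.

\paragraph{The measure.} Let $R_1<R_2<\cdots$ be large numbers with $R_{k+1}\ge4R_k$, to be chosen below. Put $b(t)=\min_k|t-R_k|$. Let $\mu$ be the image of $\nu_\sigma$ under
\[
F(y)=\big(y_1,\ \operatorname{sgn}(y_2)(|y_2|-b(y_1))_++e^{-y_1^2}\arctan y_2,\ y_3,\dots,y_d\big).
\]
This map is a locally bi-Lipschitz bijection of $\R^d$, so $\mu$ has a density. The partial derivatives of its second component are bounded by $3$ and $2$. Hence $F$ is $\sqrt{14}$-Lipschitz and $\Pc_\mu\le56\sigma^2$.

\paragraph{The test functions.} Fix $R=R_k$, so that $b(t)=R-t$ on $[5R/8,R]$. For $1\le j\le N=\lfloor R/30\rfloor$, let $z_j=3R/4+3j$ and
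\begin{align*}
B_j&=F\big(\{|y_1-z_j|\le1,\ \ 2\le y_1+y_2-R\le3,\ \ |y_i|\le1\text{ for }i\ge3\}\big),\\
f_j(x)&=e^{d+17}\,x_2^2\,e^{-|x-z_je_1|^2}.
\end{align*}
(In this paragraph subscripts of $x$ and $y$ denote coordinates.) On $B_j$ we have $x_2\in[2,4]$, so $f_j\ge1$. The sets $B_j$ are disjoint and have the same measure
\[
p=c_\sigma e^{-R/\sigma},\qquad c_\sigma=\frac{e^{-2/\sigma}}{2\sigma}(1-e^{-1/\sigma})^{d-1}.
\]
We also have
\[
g_j(x)\le C\min\{1,x_2^2\}\,e^{-(x_1-z_j)^2}.
\]
The conditions of Lemma~\ref{lem:cluster} that involve $\Gamma$ therefore hold with $\Gamma$ depending only on $K$ and $d$.

To bound $\mu g_j=\int g_j\circ F\,d\nu_\sigma$, split the integral into three regions.
\begin{itemize}
\item If $|y_1-z_j|>R/10$, the integrand is at most $Ce^{-R^2/100}$.
\item If $|y_1-z_j|\le R/10$ and $|y_2|\le R-y_1$, then $|x_2|\le2e^{-y_1^2}$, and the same bound holds.
\item If $|y_1-z_j|\le R/10$ and $|y_2|>R-y_1$, integrate out $y_2,\dots,y_d$. This leaves the density $e^{-R/\sigma}/(2\sigma)$ in $y_1$, so the contribution is at most $C\sigma^{-1}e^{-R/\sigma}$.
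\end{itemize}
Thus $\mu g_j\le Lp$ with $L=Ce^{2/\sigma}\ge1$, once $R$ is large in terms of $\sigma$. Neither $L$ nor $c_\sigma$ depends on the sequence $(R_k)$.

\paragraph{Choice of the parameters.} Let $C_1$, independent of $\sigma$, satisfy $e^2L\le e^{C_1/\sigma}$, and put $c_1=1/(4C_1)$. For each $n$ as above, let $q=\lceil c_1\sigma\log\log n\rceil$ and define $R$ by $Lnp=q$. Then $R\sim\sigma\log n$. Keep a sparse subsequence of these $n$, and let $(R_k)$ be the corresponding values of $R$. Along it, for large $n$,
\[
(e^2L)^q\le e^{C_1/\sigma}(\log n)^{1/4}\le N,\qquad Np\to0 .
\]
By Lemma~\ref{lem:cluster}, with probability at least $1/5$,
\[
\Ph_n\ge\frac{c_1\sigma}{40\Gamma(c_1\sigma+A)} .
\]
If $\sigma$ was chosen small enough, the right-hand side is strictly larger than $56\sigma^2\ge\Pc_\mu$. \qed

\subsection{Proof of necessity in Theorem \ref{thm:exact}(ii)}

Suppose $n\lambda_n\le A$ for infinitely many $n$. Take $\mu=\nu_\sigma$, $N=1$, $B_1=[z-1,z+1]$ with $z\ge1$, and $f_1(x)=e^{1-(x-z)^2}$. Then $p=\sinh(1/\sigma)e^{-z/\sigma}$. The density of $\mu$ is at most $(2\sigma)^{-1}e^{-z/\sigma}e^{|x-z|/\sigma}$. So Lemma~\ref{lem:cluster} applies with $\Gamma$ depending only on $K$, and $L$ depending only on $\sigma$.

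Choose $z$ such that $Lnp=\lceil A\rceil$. Along the subsequence, $\Ph_n\ge1/(80\Gamma)$ with probability bounded away from zero. For small $\sigma$ this exceeds $\Pc_\mu=4\sigma^2$. \qed

\subsection{Proof of necessity in Theorem \ref{thm:exact}(iii)}

By (ii), we may assume $u_k\to\infty$. Suppose $\sum_ke^{-c_0u_k}=\infty$ for some $c_0>0$. We build a chain of wells separated by parabolic barriers. As in the Eyring--Kramers analysis \cite{MS}, an error function across any one barrier is then almost extremal, so a small fluctuation is enough to overshoot $\Pc_\mu$.

Let $T$ be large in terms of $c_0$ and $K$, and put $\delta=T^{-3}$. Constants $c,C$ do not depend on $T$. Write
\[
\gamma(x)=\pi^{-1/2}e^{-x^2},\qquad G(x)=\int_{-\infty}^x\gamma,\qquad M=\int_0^{T/2}\frac{dx}{\gamma(x)} .
\]

\paragraph{Selecting sample sizes.} Let $n_k\in[2^k,2^{k+1})$ attain the minimum $u_k$. Fix an integer $q$ with $2^{q/2-1}\ge\delta^{-2}$. Restrict to the large indices $k$, all with $u_k\ge1$, in a residue class modulo $q$ on which the series diverges. For $k<l$ in this class, $n_l/n_k\ge\delta^{-2}2^{(l-k)/2}$.

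Keep the first index. Then keep $l$ if $\lambda_{n_l}\le\delta^2\lambda_{n_k}$, where $k$ is the last index kept. If $l$ is discarded, then
\[
u_l\ge2^{(l-k)/2}u_k\ge u_k+2^{(l-k)/2}-1 .
\]
So the terms discarded after $k$ sum to at most $Ce^{-c_0u_k}$. The set $\mathcal J$ of kept indices thus satisfies $\sum_{k\in\mathcal J}e^{-c_0u_k}=\infty$.

\paragraph{The measure.} Every number in $(0,\delta^2]$ is a product of numbers in $[\delta^4,\delta^2]$. We can therefore find a sequence starting at $1$, with successive ratios in $[\delta^4,\delta^2]$, which takes the value $MT^5\lambda_{n_k}$ for every $k\in\mathcal J$. Let $(w_j)_{j\ge0}$ be its multiple with $2M\sum_jw_j=1$. The normalizing divisor lies in $[2M,4M]$. Hence for each $k\in\mathcal J$ there is $j$ with
\begin{equation}\label{eq:level}
T^5\lambda_{n_k}/4\le w_j\le T^5\lambda_{n_k}/2 .
\end{equation}
Let $\mu$ have density $w_j/\gamma(x-jT)$ on $I_j=[(j-\frac12)T,(j+\frac12)T)$ for $j\ge0$, and density zero elsewhere. Then $\mu(I_j)=2Mw_j$.

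For $f\in C_b^1$, put $e_j=\int_{I_j}f'^2d\mu$. For $x\in I_j$, the Cauchy--Schwarz inequality gives
\[
|f(x)-f(-T/2)|\le\sum_{i<j}\sqrt{e_i/w_i}+\sqrt{G(x-jT)\,e_j/w_j}.
\]
Since $G(y)+G(-y)=1$, we have $\int_{I_j}G(x-jT)\,d\mu=Mw_j$. It follows that
\[
\|f-f(-T/2)\|_{L^2(I_j,\mu)}\le\sqrt{Me_j}+\sqrt{2M}\sum_{i<j}\delta^{j-i}\sqrt{e_i}.
\]
By Young's inequality for sequences,
\[
\Pc_\mu\le M\Big(1+\frac{\sqrt2\,\delta}{1-\delta}\Big)^2\le M(1+4\delta)<Q:=M(1+5\delta).
\]

\paragraph{The test functions.} Fix $k\in\mathcal J$, and write $n=n_k$, $\lambda=\lambda_n$, and $w=w_j$ with $j$ as in \eqref{eq:level}. Let
\[
f(x)=\int_{jT}^{(j+1)T}\gamma(x-z)\,dz .
\]
Then $0\le f\le1$ and $\|f\|\le T\|\gamma\|$, so $\lambda\|f\|^2\le4\|\gamma\|^2\delta w$. We claim that
\begin{equation}\label{eq:three}
\mu(f^2)\ge(1-\delta)Mw,\qquad\D(f)\le(1+3\delta)w,\qquad\mu f\le5Mw .
\end{equation}
For the first bound, integrate over $[jT+T/4,jT+T/2]$. There $f\ge1-2e^{-T^2/16}$, and this interval has mass at least $(1-\delta/2)Mw$.

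For the other two, use $1-G(t)\le e^{-t^2}$ for $t\ge0$, and
\[
\sum_{i\ge1}\delta^{-4i}e^{-(i-1/2)^2T^2}\le\delta^2 .
\]
On $I_i$ we have $\gamma(x-jT)\le\gamma(x-iT)$. Therefore
\[
\int\gamma(x-jT)^2d\mu\le\sum_iw_i\int_{I_i}\gamma(x-jT)\,dx\le(1+\delta^2)w_j .
\]
The same holds with $j+1$ in place of $j$. Since $f'(x)=\gamma(x-jT)-\gamma(x-(j+1)T)$, we get $\D(f)\le(1+\delta^2)(1+\delta)^2w$. Finally $\mu f\le2M(\sum_{i\ge j}w_i+\delta^2w)$. This proves \eqref{eq:three}.

Put $Y=f^2/Q-f'^2$. Then $|Y|\le1$, $\mu Y\ge-9\delta w$ and $\mu|Y|\le7w$. On $[jT-1,jT+1]$, a set of mass at least $2w$, we have $Y\le-0.03$. As $w\to0$, it follows that $cw\le\operatorname{Var}_\mu Y\le7w$ for large $k$.

\paragraph{Infinitely many overshoots.} Let $n^-\le\delta n$ be the previous selected sample size. With $C_1=14+4\|\gamma\|^2$, define
\[
A_k=\Big\{\sum_{n^-<i\le n}(Y(x_i)-\mu Y)>C_1\delta nw\Big\},\qquad
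A'_k=\Big\{\sum_{i\le n^-}f'(x_i)^2\le4\delta nw\Big\}.
\]
Apply Lemma~\ref{lem:kolm} with $t=C_1\delta nw$ and $b^2\asymp nw$. By \eqref{eq:level}, $t^2/b^2\asymp u_k/T\to\infty$, while $t/b^2\le C\delta$ is small. Hence, for large $k$,
\[
\P(A_k)\ge e^{-Cu_k/T}\ge e^{-c_0u_k}.
\]
The events $A_k$ are independent, so almost surely infinitely many of them occur.

By Markov's inequality, $\P(A'_k)\ge1/2$. Moreover $A'_k$ is independent of $(A_l)_{l\ge k}$. Decomposing according to the last $A_k$ that occurs in a finite range of indices, we get $\P(\bigcup_k(A_k\cap A_k'))\ge\frac12\P(\bigcup_kA_k)$ for each such range. So $A_k\cap A'_k$ occurs infinitely often with probability at least $1/2$.

Finally, $\P(\mu_nf>\sqrt{\delta w})\le5M\sqrt{w/\delta}$, which is summable over $k\in\mathcal J$. Thus almost surely $(\mu_nf)^2\le\delta w$ for large $k$. For such $k$, on $A_k\cap A_k'$,
\[
\widehat\V(f)/Q-\widehat\D(f)\ge\mu_nY-\delta w\ge(C_1-14)\delta w\ge\lambda\|f\|^2 .
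\]
Therefore $\limsup_n\Ph_n\ge Q>\Pc_\mu$ with probability at least $1/2$. \qed

\subsection{Proof of the converse in Theorem \ref{thm:general}}

Let $d\ge2$, and suppose that $n_k\lambda_{n_k}\le A\log n_k$ along a subsequence. We may assume that all $n_k$ are large and that $n_k\ge e^{100k}$. The measure is modelled on the double porosity medium of homogenization theory \cite{ADH}. Constants depend only on $d$.

\paragraph{The measure.} Divide the cube $U_k=2ke_1+[0,1]^d$ into cells of side $h_k$, where $1/h_k$ is an integer and
\[
\tfrac12c_1\log n_k\le n_ke^{-2k}h_k^{d+2}\le c_1\log n_k .
\]
For large $k$ the number of cells lies between $n_k^{2/5}$ and $n_k$. In a cell $Q$ of side $h$, let $B_Q$ be the concentric ball of radius $h/4$. Call the concentric ball of radius $h/8$ the \emph{core}, and the rest of $B_Q$ the \emph{shell}. Let $a=h^2$ on each shell and $a=1$ elsewhere. Put $\mu=a\nu_1/Z$, where $Z\in[1/2,1]$ normalizes.

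Choose $c_1$ so small that each shell in $U_k$ has mass at most $\log n_k/(10n_k)$. Each core in $U_k$ then has mass at least $c\log n_k/(n_kh_k^2)$.

We check that $\Pc_\mu\le C$. Let $f\in C_b^1$. The set $Q\setminus B_Q$ is a connected Lipschitz domain. By the Sobolev extension theorem, the Poincaré--Wirtinger inequality and scaling, there is $\tilde f\in H^1_{\rm loc}$, equal to $f$ outside the balls, with
\[
\int_{B_Q}|\nabla\tilde f|^2dx\le C\int_{Q\setminus B_Q}|\nabla f|^2dx .
\]
Since $f-\tilde f\in H_0^1(B_Q)$,
\[
\int_{B_Q}(f-\tilde f)^2dx\le Ch^2\int_{B_Q}(|\nabla f|^2+|\nabla\tilde f|^2)\,dx\le C\int_Qa|\nabla f|^2dx .
\]
The density of $\nu_1$ varies by a bounded factor on each cell. The Poincaré inequality for $\nu_1$ therefore gives
\[
\V(f)\le2\operatorname{Var}_{\nu_1}f\le4\operatorname{Var}_{\nu_1}\tilde f+4\int(f-\tilde f)^2d\nu_1\le C\D(f).
\]

\paragraph{The kernel.} Let $\varphi$ be smooth, equal to $1$ on $\{|x|\le1/8\}$ and supported in $\{|x|<1/4\}$. For a cell of side $h$ and center $x_Q$, put $\varphi_Q(x)=h\varphi((x-x_Q)/h)$. For $M>0$, define
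\[
K(x,y)=e^{-|x-y|^2}+M\sum_Q\varphi_Q(x)\varphi_Q(y).
\]
The sum is locally finite, and the $\varphi_Q$ have disjoint supports and uniformly bounded values and gradients. So Ass.~\ref{a2}--\ref{a3} hold. Ass.~\ref{a1} holds by Lemma~\ref{lem:dense}, because $\h$ contains the Gaussian RKHS. Also $\|\varphi_Q\|^2\le1/M$.

Let $n=n_k$. Each shell in $U_k$ is empty of samples with probability at least $n^{-1/5}$. By Lemma~\ref{lem:na}, some shell is empty with probability tending to one. By Chernoff's bound, with probability tending to one every core in $U_k$ receives at least half of its expected number of samples. With probability tending to one, half of the samples also lie outside $U_k$.

On these events, a cell with an empty shell has $\widehat\D(\varphi_Q)=0$ and $\widehat\V(\varphi_Q)\ge c\log n/n$. Hence $\Ph_n\ge cM/A$. Since $\mu$ does not depend on $M$, this exceeds $2\Pc_\mu$ for large $M$. \qed

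\section{Proof of Theorem \ref{thm:rate}}\label{app:rate}

Write $\lambda=\lambda_n$ and $\varepsilon=\varepsilon_{n,\lambda}$. Proposition~\ref{prop:stat} gives $\varepsilon=o_\P(1)$. For $u\in E$, put $|u|^2=\D(u)$. Let $\Pi$ be the orthogonal projection of $\mathcal W$ onto $E$.

\paragraph{Approximating the extremal functions.} Applying the source condition to a basis, we find linear maps $J_\eta:E\to\h$, for $\eta\in(0,1]$, such that
\begin{equation}\label{eq:J}
\D(J_\eta u-u)+\eta\|J_\eta u\|^2\le C\eta^\theta|u|^2 .
\end{equation}
Then $\Pi J_\eta=I+O(\eta^{\theta/2})$. For $\eta$ below some $\eta_0$, replace $J_\eta$ by $J_\eta(\Pi J_\eta)^{-1}$, and use the resulting $J_{\eta_0}$ for larger $\eta$. This preserves \eqref{eq:J} and ensures $\Pi J_\eta=I$. Put $J=J_\lambda$.

Every $f\in\h$ can be written $f=Ju+h$, with $u=\Pi f$ and $\Pi h=0$. The quantity $\rho(f)=\D(f-u)+\lambda\|f\|^2$ satisfies
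\begin{equation}\label{eq:rho}
\D_\lambda(f)=|u|^2+\rho(f),\qquad
\tfrac12\D_\lambda(h)-C\lambda^\theta|u|^2\le\rho(f)\le2\D_\lambda(h)+C\lambda^\theta|u|^2 .
\end{equation}
The form $\mathcal Q=\Pc\D-\V$ is nonnegative and has kernel $E$. By the gap condition,
\begin{equation}\label{eq:Q}
\tau\Pc\rho(f)\le\mathcal Q(f)+\Pc\lambda\|f\|^2\le\Pc\rho(f).
\end{equation}

\paragraph{Expansion of the estimator.} Let $Z(f,g)=(\mu_n-\mu)(\bar f\bar g-\Pc\nabla f\cdot\nabla g)$. Then $\Ph_n-\Pc=\sup_{f\neq0}S(f)/\widehat\D_\lambda(f)$, where
\[
S(f)=Z(f,f)-(\mu_n\bar f)^2-\mathcal Q(f)-\Pc\lambda\|f\|^2 .
\]
Define
\[
z=\max_{|u|=1}Z(Ju,Ju),\qquad\zeta=\sup\{|Z(Ju,h)|:\ |u|=1,\ h\in\h,\ \D_\lambda(h)\le1\}.
\]
We show below that both tend to zero in probability.

We have $|Z(h,h)|\le(1+\Pc)\varepsilon\D_\lambda(h)$ and $2|Z(Ju,h)|\le\frac{\tau\Pc}8\D_\lambda(h)+C\zeta^2|u|^2$. So when $(1+\Pc)\varepsilon\le\tau\Pc/8$, \eqref{eq:rho} and \eqref{eq:Q} give
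\[
S(f)\le y|u|^2-\frac{\tau\Pc}4\D_\lambda(h),\qquad y=z+C\zeta^2+C\lambda^\theta .
\]
If $y\ge0$, this is at most $y\D_\lambda(f)$. If $-\tau\Pc/8\le y<0$, it is at most
\[
y\,(|u|^2+2\D_\lambda(h))\le\frac{y\,\D_\lambda(f)}{1+C\lambda^\theta}.
\]
Since $|\widehat\D_\lambda-\D_\lambda|\le\varepsilon\D_\lambda$, we obtain $\Ph_n-\Pc\le y+o_\P(|y|)$.

For the lower bound, take $f=Ju$ with $u$ attaining $z$. Then $\widehat\D_\lambda(f)=1+o_\P(1)$. Since $E$ is finite-dimensional, $(\mu_n\bar f)^2=O_\P(1/n)=O_\P(\lambda^\theta)$. By \eqref{eq:rho} and \eqref{eq:Q}, $S(f)\ge z-O_\P(\lambda^\theta)$. Altogether,
\begin{equation}\label{eq:exp}
\Ph_n-\Pc=z\,(1+o_\P(1))+O_\P(\zeta^2+\lambda^\theta).
\end{equation}

\paragraph{The quadratic term.} For $f=Ju_a$, we have $Z(f,h)=\langle\Delta_\lambda^{1/2}h,(\mu_n-\mu)\xi\rangle$, where
\[
\xi(x)=\Delta_\lambda^{-1/2}\Big(\bar f(x)(K_x-m)-\Pc\sum_j\partial_jf(x)\,\partial_jK_x\Big),\qquad\|\xi\|^2\le C|\Phi_f|^2\tr\Xi .
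\]
For $\eta\in[\lambda,1]$, split $f=J_\eta u_a+(f-J_\eta u_a)$. By \eqref{eq:J}, the first part has $\|\Phi\|_\infty^2\le C\eta^{\theta-1}$, and the second has $\|\Phi\|_{L^2(\mu)}^2\le C\eta^\theta$. Using $\mu(\tr\Xi)=\N(\lambda)$ for the first part and $\tr\Xi\le\kappa/\lambda$ for the second, we get
\[
\E\zeta^2\le\frac Cn\Big(\eta^{\theta-1}\N(\lambda)+\frac{\eta^\theta}\lambda\Big).
\]
By Proposition~\ref{prop:bias}, $\N(\lambda)\ge1$ for small $\lambda$. We may therefore take $\eta=\lambda\N(\lambda)$, which gives $\zeta^2=O_\P(r_n)$.

\paragraph{The linear term.} Let $\eta'\in[\eta/2,\eta]$ and $g=J_{\eta'}u_a-J_\eta u_a$. By \eqref{eq:J},
\[
\|\Phi_g\|_{L^4(\mu)}^4\le\|\Phi_g\|_\infty^2\|\Phi_g\|_{L^2(\mu)}^2\le C\eta^{2\theta-1}.
\]
Summing over dyadic scales, $\|\Phi_{Ju_a}\|_{L^4(\mu)}$ is $O(1)$ for $\theta>1/2$. It is $O(\log(1/\lambda))$ for $\theta=1/2$, and $O(\lambda^{(2\theta-1)/4})$ for $\theta<1/2$. By Chebyshev's inequality,
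\[
z=O_\P\big(n^{-1/2}\max_a\|\Phi_{Ju_a}\|^2_{L^4(\mu)}\big).
\]
For $\theta<1/2$, we have $n^{-1/2}\lambda^{\theta-1/2}\le\lambda^\theta$ because $n\lambda\ge1$. Together with \eqref{eq:exp}, this proves the rates.

For $\theta>1/2$, the same summation shows that $\Phi_{Ju_a}\to\Phi_{u_a}$ in $L^4(\mu)$. Since $\mu\psi_{ab}=-\mathcal Q(u_a,u_b)=0$, it follows that
\[
Z(Ju_a,Ju_b)=\mu_n\psi_{ab}+o_\P(n^{-1/2}).
\]
The limit law follows from \eqref{eq:exp} and the central limit theorem.

\paragraph{Efficiency.} Let $\dim E=1$, and let $g$ be bounded with $\mu g=0$. The forms $\V$ and $\D$ of $\mu_t=(1+tg)\mu$ are bounded on $\mathcal W$ and polynomial in $t$. As $\Pc$ is a simple isolated eigenvalue, first-order perturbation theory gives
\[
\frac d{dt}\Pc_{\mu_t}\Big|_{t=0}=\mu(g\,\psi_{11}).
\]
Such $g$ are dense among the centered functions of $L^2(\mu)$. So $\psi_{11}$ is the efficient influence function \cite[Section 25.3]{vdV}. \qed

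\section{Technical results}\label{app:tech}

\begin{lemma}[Maximal Bernstein inequality]\label{lem:bern}
Let $X_1,\dots,X_N$ be independent, centered, self-adjoint trace-class random operators on a separable Hilbert space. Suppose that $\|X_i\|\le L$, $\sum_i\E X_i^2\preceq V$ and $\|V\|\le v$. Then, for $t>0$,
\[
\P\Big(\max_{k\le N}\Big\|\sum_{i\le k}X_i\Big\|>3t\Big)\le24\Big(1+\frac{\tr V}v\Big)\exp\Big(-\frac{t^2/2}{v+Lt/3}\Big).
\]
\end{lemma}

\begin{proof}
Let $S_k=\sum_{i\le k}X_i$. For matrices with $\|V\|=v$ and $t\ge\sqrt v+L/3$, \cite[Theorem 7.7.1]{Tr} bounds $\P(\lambda_{\max}(S_k)\ge t)$ by $4\tr V/v$ times the exponential above. For smaller $t$ this bound exceeds $1$, so it holds trivially. To allow $\|V\|\le v$, apply it to $X_i\oplus0$ and $V\oplus v$.

The bound passes to Hilbert spaces through finite-rank projections $\pi\uparrow I$, because $(\pi X\pi)^2\preceq\pi X^2\pi$. Apply it to $\pm X_i$, and conclude with Etemadi's inequality \cite{Et}:
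\[
\P\big(\max_k\|S_k\|>3t\big)\le3\max_k\P(\|S_k\|>t). \qedhere
\]
\end{proof}

\begin{lemma}[Negative association, \cite{JP}]\label{lem:na}
If $N_j$ are the numbers of i.i.d.\ samples in disjoint sets, then $\P(\forall j,\ N_j\le a_j)\le\prod_j\P(N_j\le a_j)$. The same bound holds with the events $\{N_j\ge a_j\}$.
\end{lemma}

\begin{lemma}[Kolmogorov's lower bound, {\cite[Lemma 8.1]{LT}}]\label{lem:kolm}
There are absolute constants $c,C>0$ with the following property. Let $Y_i$ be finitely many independent centered variables with $|Y_i|\le2$, and let $b^2=\sum_i\E Y_i^2$. If $Cb\le t\le cb^2$, then $\P(\sum_iY_i>t)\ge e^{-t^2/b^2}$.
\end{lemma}

\begin{lemma}\label{lem:dense}
Assume Ass.~\ref{a2}, \ref{a3} and \ref{a5}. For $s$ large enough, $\h$ contains $p(x)e^{-|x|^2/s^2}$ for every polynomial $p$, and translations are isometries of $\h$. Moreover, Ass.~\ref{a1} holds for every $\mu$.
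\end{lemma}

\begin{proof}
A Schwartz function $f$ belongs to $\h$ when $\int|\hat f|^2/S<\infty$, and its squared norm is proportional to this integral. This gives the first claim.

Let $g(x)=e^{-|x|^2/s^2}$. Suppose that $(a,b)\in L^2(\mu;\R^{1+d})$ is orthogonal to all translates of $(g,\nabla g)$. The distribution $T=a\mu-\operatorname{div}(b\mu)$ then satisfies $T*g=0$. Since $\hat g$ does not vanish, $T=0$. So $(a,b)$ is orthogonal to $(f,\nabla f)$ for all $f\in C_c^\infty$. By truncation, mollification and dominated convergence, the same holds for all $f\in C_b^1$.
\end{proof}

\section{Calculations in the Gaussian case}\label{app:gauss}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) follows from Theorem~\ref{thm:rate} and $\lambda\N(\lambda)\to0$. For (ii), it is enough to show that $\N(\lambda)\le C\log^{2d}(1/\lambda)$.

By scaling, take $K(x,y)=e^{-|x-y|^2}$. The functions $(2^{|\beta|}/\beta!)^{1/2}x^\beta e^{-|x|^2}$ form an orthonormal basis of $\h$ \cite[Section 4.4]{SC}. Let $\h_q$ be the span of those with $|\beta|\le q$, and let $\pi$ be the projection onto $\h_q^\perp$. Since $\mathsf C\preceq\Pc\Delta$,
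\[
\N(\lambda)\le(1+\Pc)\tr(\Delta\Delta_\lambda^{-1})\le(1+\Pc)\big(\dim\h_q+\lambda^{-1}\tr(\pi\Delta\pi)\big).
\]
By \eqref{eq:tail}, we can choose $R=C\log(1/\lambda)$ with $\mu(|x|>R)\le\lambda$ and $e^{-R}\le\lambda$. Let $q=\lceil2e^2(R+1)^2\rceil$.

A unit vector of $\h_q^\perp$ has the form $e^{-|x|^2}F(x)$ with $F$ entire. For complex $\zeta$ with $|\zeta|\le R+1$,
\[
|F(\zeta)|^2\le\sum_{k>q}\frac{(2|\zeta|^2)^k}{k!}\le e^{-q}.
\]
Cauchy's estimates then give $\sum_j\|\pi\partial_jK_x\|^2\le Ce^{-q}$ for $|x|\le R$. Hence $\tr(\pi\Delta\pi)\le C\lambda$. Finally, $\dim\h_q\le CR^{2d}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:gauss}]
The Hermite expansion shows that $E$ is spanned by $u(x)=x$, and that the gap condition holds with $\tau=1/2$. Thus $\psi_{11}(x)=x^2-\sigma^2$, which has variance $2\sigma^4$.

Let $g\in\h$ be a centered Gaussian density, and put $f_R(x)=\int_{-R}^Rz\,g(x-z)\,dz$ for $R\ge1$. Then $\|f_R\|\le CR^2$ and
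\[
f_R'(x)=\int_{-R}^Rg(x-z)\,dz-R\big(g(x-R)+g(x+R)\big).
\]
Treating $|x|\le R/2$ and $|x|>R/2$ separately gives $\D(f_R-u)\le Ce^{-cR^2}$. With $R^2=C\log(1/\lambda)$, the infimum in Ass.~\ref{a6} is $O(\lambda\log^2(1/\lambda))$, the order found for the bias in \cite{PV}. The source condition therefore holds for every $\theta<1$, and Corollary~\ref{cor}(ii) applies.
\end{proof}

\end{document}
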